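\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rZ}{\mathsf{Z}}

\begin{document}

\title{Feedback Structure and Topological Supersymmetry Breaking in Stochastic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The supersymmetric theory of stochastic dynamics identifies chaos with the spontaneous breakdown of topological supersymmetry (TS). Its signature is the exponential growth of the partition function with antiperiodic ghosts, which has been read as the growth of the number of closed solutions. In this paper, we determine exactly when each of these two quantities can grow in a periodically driven noisy network with a prescribed interaction graph, whose edges may or may not have prescribed signs. Closed solutions can proliferate if and only if the graph contains one of three motifs, which we call oscillators: a directed cycle of length at least three, a frustrated pair, or a three-leaf star of reciprocal couplings. TS can be broken if and only if some oscillator is tapped, which means that it sends an edge to an outside vertex or is a cycle of length at least three with an edge of unrestricted sign. The two notions of chaos thus separate on an explicit family of graphs. The prohibitions hold in any dimension, at any noise intensity, and also without driving. The constructions need only static couplings and a uniform periodic force. On a connected lattice with attractive couplings, TS can be broken unless the lattice is a path, a cycle, or the three-leaf star. We also prove that the overdamped stochastic sine-Gordon chain, proposed as the basic example of noise-induced TS breaking, has no growing eigenstate, either on the lattice or in the continuum.
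\end{abstract}

\maketitle

\section{Introduction}

The supersymmetry that Parisi and Sourlas found in Langevin equations~\cite{PS} is topological in nature~\cite{BG}, and its nilpotent part is present in every stochastic differential equation (SDE)~\cite{Ov16}. The reason is that the exterior derivative commutes with the noise-averaged pullback of differential forms. This average is the stochastic evolution operator (SEO), a transfer operator in the sense of Ruelle~\cite{Ruelle}. Topological supersymmetry (TS) is spontaneously broken when the SEO has a growing eigenstate.

Ovchinnikov~\cite{Source} recently organized this theory around three traces. The Parisi--Sourlas functional is the Witten index and does not depend on time. The modified functional $Z^\#$ is the mean number of closed solutions. The partition function $Z_{\rm DS}$, which has antiperiodic ghosts, grows exponentially exactly when TS is broken. It is asserted there that $Z_{\rm DS}$ counts closed solutions at long times, so that TS breaking is chaos in the usual sense (see also Ref.~\cite{ODV}). The overdamped sine-Gordon chain serves as the example.

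This leaves open which systems actually break TS. The available prohibitions cover Langevin equations and the lowest and highest ghost numbers~\cite{Ov16,OE}. The latter exclude phase spaces of dimension two, in parallel with Zel'dovich's antidynamo theorem~\cite{Zel}. Examples of breaking come from kinematic dynamo theory~\cite{OE}. There, the stretch--fold--shear mechanism~\cite{BC} has recently led to rigorous fast dynamos on the three-torus~\cite{CSV}. These are results about specially designed flows.

In this paper, we give a necessary and sufficient criterion in terms of the interaction graph, in any dimension. Theorem~\ref{thm:main} sorts all graphs into three classes. In the first, $Z^\#$ and $Z_{\rm DS}$ are both bounded. In the second, $Z^\#$ can grow at any exponential rate while $Z_{\rm DS}$ is always bounded. In the third, TS can be broken. The theorem thus shows where the identification of the two traces fails. The sine-Gordon chain has a graph of the second class, and Theorem~\ref{thm:sg} shows that its TS is never broken.

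One ingredient is classical. Minors of the linearized flow have definite signs for tridiagonal and cyclic systems~\cite{Schwarz,Smillie,MPS}, and Weiss and Margaliot characterized the sign patterns with this property~\cite{WM}. We turn these signs into injectivity, in the spirit of Gale and Nikaido~\cite{GN}. This controls only some of the ghost numbers, and TS itself controls the rest. For the converse, we adapt the idea behind stretch--fold--shear, in which an extra coordinate separates folds of opposite orientation. To our knowledge, the resulting classification is new.

The paper is organized as follows. Section~\ref{sec:model} introduces the model and its traces, and Sec.~\ref{sec:main} states the classification. The prohibitions are proved in Sec.~\ref{sec:unbroken} and the converse statements in Sec.~\ref{sec:broken}. Section~\ref{sec:lattice} turns to lattices and fields, and Sec.~\ref{sec:conclusion} concludes. The sine-Gordon model is treated in the Appendix.

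\section{Stochastic evolution on networks}
\label{sec:model}

\subsection{The model}

Let $G$ be a directed graph without loops on the vertices $1,\dots,N$. Each edge is labeled $+$, $-$, or \emph{free}. A \emph{network on $G$} is an SDE on $\R^N$,
\begin{equation}
\dot\varphi^i=-\varphi^i+b^i(t,\varphi)+(2\Theta)^{1/2}\xi^i(t),
\label{eq:sde}
\end{equation}
where $\Theta>0$ and the $\xi^i$ are independent white noises. The field $b$ is smooth, has period one in $t$, and is bounded together with all its derivatives. For $j\ne i$, we require that $\partial_jb^i\equiv0$ unless there is an edge $j\to i$. We also require that $\partial_jb^i\ge0$ if this edge is labeled $+$, and $\partial_jb^i\le0$ if it is labeled $-$. Free edges and the self-couplings $\partial_ib^i$ are unrestricted. Time-independent $b$ are included.

Two changes of variables will be used. Rescaling $\varphi$ changes $\Theta$ and preserves the class of networks on $G$. The flip $\varphi^i\to-\varphi^i$ reverses the signs of all edges at $i$.

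Let $\Phi_t$ be the solution map for a given noise configuration. Then
\begin{equation}
\Phi_t(x)=e^{-t}x+\zeta_t+O(1),
\label{eq:confine}
\end{equation}
uniformly in $t$, $x$, and the noise. Here $\zeta_t$ is a centered Gaussian vector, independent of $x$, whose components have variance at most $\Theta$. The noise is additive, so the $x$-derivatives of $\Phi_t$ have deterministic bounds for each $t$.

\subsection{Stochastic evolution operator}
\label{sec:seo}

With a bar denoting the noise average, the SEO over one period is
\begin{equation}
P\psi=\overline{\Phi_1^*\psi}.
\end{equation}
This is the transpose of the operator used in Ref.~\cite{Source}, so our forms are the bras of that paper. For time-independent $b$, the eigenvalues of $P$ are $e^{-H_\alpha}$, where $H_\alpha$ are those of the infinitesimal SEO.

The substitution $\varphi=e^{-t}u$ turns the evolution of forms into a parabolic system with bounded coefficients and a spatially constant principal part. The standard Gaussian estimates~\cite{Friedman} then give a smooth kernel with
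\begin{equation}
|\partial_x^\beta\partial_y^\gamma P(x,y)|\le C_{\beta\gamma}\,e^{-\kappa|y-x/e|^2}.
\label{eq:kernel}
\end{equation}
The constant $\kappa>0$ depends only on $\Theta$. The $C_{\beta\gamma}$ depend only on $\Theta$ and on the bounds for $b$ and its $\varphi$-derivatives. For small $a>0$, the weighted kernel
\begin{equation}
e^{-a|x|^2}P(x,y)\,e^{a|y|^2}
\label{eq:weighted}
\end{equation}
is a Schwartz function. Hence $P$ is of trace class on the forms in $L^2(e^{-2a|x|^2}dx)$.

We call a smooth form \emph{tempered} if it and each of its derivatives grow at most polynomially. Every eigenform $P\psi=\mu\psi$ with $\mu\neq0$ is tempered. Indeed, $|\psi(x)|\le Ce^{a|x|^2}$, and
\[
|\psi(x)|\le |\mu|^{-n}C^n\,\overline{|\psi(\Phi_n(x))|}.
\]
Taking $n=\lceil\log(2+|x|)\rceil$ and using Eq.~(\ref{eq:confine}) gives a polynomial bound. Equation~(\ref{eq:kernel}) extends it to the derivatives. In particular, the spectrum does not depend on $a$.

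The \emph{pressure} is $\Delta=\log\max|\mu|$, with the maximum taken over the eigenvalues of $P$. Constants are eigenforms with $\mu=1$, so $\Delta\ge0$. TS is broken when $\Delta>0$.

\subsection{Weighted traces}

The partition function after $n$ periods is
\begin{equation}
Z_{\rm DS}(n)={\rm Tr}\,P^n
=\int\overline{\delta(x-\Phi_n(x))\det(1+D\Phi_n(x))}\,dx .
\label{eq:ZDS}
\end{equation}
It equals $\sum\mu^n$, and $\sum|\mu|<\infty$. It is therefore bounded if $\Delta=0$, and in all cases $\limsup_n n^{-1}\log|Z_{\rm DS}(n)|=\Delta$. The mean number of closed solutions is
\begin{equation}
Z^\#(n)=\overline{\#\{x:\Phi_n(x)=x\}}.
\end{equation}

\section{Oscillators and taps}
\label{sec:main}

A \emph{pair} is a directed cycle of length two. It is \emph{balanced} if its edges are both $+$ or both $-$, and \emph{frustrated} otherwise. An \emph{oscillator} is a subgraph of $G$ of one of three types:
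\begin{enumerate}
\item[(i)] a directed cycle with at least three vertices;
\item[(ii)] a frustrated pair;
\item[(iii)] a \emph{claw}, that is, a vertex joined to three others by balanced pairs.
\end{enumerate}
An oscillator is \emph{tapped} if an edge of $G$ leads from one of its vertices to a vertex outside it. An oscillator of type (i) that contains a free edge also counts as tapped.

\begin{theorem}
\label{thm:main}
Fix a graph $G$ and a noise intensity $\Theta>0$.
\begin{enumerate}
\item[(a)] If $G$ has no oscillator, then for every network on $G$ we have $\Delta=0$ and $Z^\#(n)\le Z_{\rm DS}(n)\le{\rm const}$.
\item[(b)] If $G$ has an oscillator, then for every $\lambda>0$ some network on $G$ has $Z^\#(n)\ge e^{\lambda n}$ for all $n\ge1$. If no oscillator is tapped, every network on $G$ nevertheless has $\Delta=0$ and bounded $Z_{\rm DS}$.
\item[(c)] If $G$ has a tapped oscillator, then for every $\lambda>0$ some network on $G$ has $\Delta>\lambda$.
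\end{enumerate}
The networks constructed in (b) and (c) can be taken of the form $b^i(t,\varphi)=\beta^i(\varphi)+\alpha(t)$.
\end{theorem}

The result is summarized in Table~\ref{tab:classes}. The three oscillators have a common meaning. The Jacobian of the flow makes ghosts hop along the edges of $G$, and each oscillator lets a ghost configuration return with reversed sign. One ghost does this by going around a negative cycle. Two ghosts do it by exchanging places on a positive cycle or at the junction of a claw, as do identical particles on graphs~\cite{HKR}. A tap allows the network to select among the histories of the two signs.

\begin{table*}[t]
\caption{\label{tab:classes}The three classes of interaction graphs. ``Bounded'' refers to every network on the graph, and ``can grow'' means that some network has exponential growth.}
\begin{ruledtabular}
\begin{tabular}{l|l|c|c}
Oscillators & Strongly connected components & $Z^\#$ & $Z_{\rm DS}$\\
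\hline
none & chains & bounded & bounded\\
present, none tapped & chains; terminal rings, frustrated pairs, and claws & can grow & bounded\\
at least one tapped & all remaining cases & can grow & can grow
\end{tabular}
\end{ruledtabular}
\end{table*}

We call the strongly connected components of $G$ \emph{blocks}. A block is \emph{terminal} if no edge leaves it. A \emph{chain} is a path of balanced pairs, possibly a single vertex. A \emph{ring} is a directed cycle of length at least three with signed edges, some of which may be completed to balanced pairs.

\begin{lemma}
\label{lem:blocks}
If no oscillator is tapped, then every block is a chain or is terminal and is a ring, a frustrated pair, or a claw. If there is no oscillator, then every block is a chain.
\end{lemma}

\begin{proof}
Every edge of a block lies on a directed cycle. A block without oscillators of types (i) and (ii) is therefore a tree of balanced pairs. If it has no claw either, it is a chain.

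No edge leaves the vertex set of an untapped oscillator. So it spans its block, and the block is terminal. A block that contains a frustrated pair is thus equal to that pair. A tree that contains a claw is equal to that claw. The remaining case is a block with no frustrated pair that is spanned by a cycle of length $m\ge3$, whose edges must be signed. A further edge that is not the reverse of a cycle edge would close a directed cycle of length between $3$ and $m-1$. That cycle would not span the block. Hence the block is a ring.
\end{proof}

\section{Unbroken supersymmetry}
\label{sec:unbroken}

In this section no oscillator of $G$ is tapped.

\subsection{Ghost numbers without a sign problem}

Let $B$ be a block with $m$ vertices. Consider the linear systems
\begin{equation}
\dot u=A(t)u,\qquad u\in\R^B,
\label{eq:linear}
\end{equation}
whose off-diagonal entries obey the sign pattern of $B$. Call a degree $k\in\{0,\dots,m\}$ \emph{regular} for $B$ if there is a nonempty open set of $k$-planes $L\subset\R^B$ with the following property. For every system (\ref{eq:linear}), a solution with $u(0)\in L\setminus\{0\}$ never has $k$ vanishing components at the same time $t\ge 0$. We call these planes regular too. The degrees $0$ and $m$ are always regular.

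\begin{lemma}
\label{lem:regular}
All degrees are regular for a chain. For a ring, a frustrated pair, or a claw, the two neighbors of an irregular degree are regular.
\end{lemma}

\begin{proof}
For a pair there is nothing to prove. For a ring, number the vertices along the cycle. Flip variables so that all edges are positive, except that those between $m$ and $1$ have a common sign $\sigma$. A chain is the special case $A_{1m}=A_{m1}=0$.

The Pl\"ucker coordinates of a plane transported by Eq.~(\ref{eq:linear}) obey a linear system. Its off-diagonal entries, apart from zeros, are
\[
A_{i,i\pm1},\qquad (-1)^{k-1}A_{1m},\qquad (-1)^{k-1}A_{m1}.
\]
They are nonnegative for every $k$ in a chain, and for $\sigma(-1)^{k-1}=1$ in a ring. For these $k$, strictly positive Pl\"ucker coordinates remain strictly positive. The transported plane then projects injectively onto any $k$ coordinates, which is the required property. Planes with positive Pl\"ucker coordinates form an open set, and Vandermonde matrices show that it is nonempty.

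For a claw, flip variables so that all edges are positive. Positive vectors remain positive, so $k=1$ is regular. The conormal of a transported hyperplane obeys $\dot\nu=-A^T\nu$. After the central component of $\nu$ is flipped, this system has nonnegative off-diagonal entries. For an open set of hyperplanes, therefore, no component of $\nu$ ever vanishes. Hence $k=3$ is regular.
\end{proof}

\subsection{A bound on fluxes}

Order the blocks so that edges between them run from earlier to later blocks. A monomial $d\varphi^I$ has the multi-degree $\bm k=(k_B)$, where $k_B=|I\cap B|$. Its \emph{weight} is the sum of the positions of the blocks of its factors.

The pullback of $d\varphi^i$ involves only the block of $i$ and earlier ones. Hence $P$ does not increase weights, and the terms of unchanged weight have unchanged multi-degree. Let $P_{\bm k}$ be the diagonal part of $P$ on forms of multi-degree $\bm k$. By triangularity, $P_{\bm k}^n$ is the diagonal part of $P^n$.

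\begin{lemma}
\label{lem:flux}
Let every $k_B$ be regular, and let $\eta$ be a tempered form of multi-degree $\bm k$. Then the sequence $P_{\bm k}^n\eta$ is bounded in $L^1$ on every compact set.
\end{lemma}

\begin{proof}
Put $k=\sum k_B$ and $L=\bigoplus_BL_B$, with each $L_B$ regular. Let $I$ have multi-degree $\bm k$, and let $\pi_I$ be the projection onto the coordinates in $I$. We claim that $\pi_I\Phi_t$ is injective on every translate of $L$, for every noise configuration.

Take $x-y\in L\setminus\{0\}$ and put $u=\Phi_t(x)-\Phi_t(y)$. The noise cancels in this difference, so $\dot u=A(t)u$. Here $A(t)$ is the Jacobian of the drift averaged over the segment between the two solutions, and it has the sign pattern of $G$. Let $B$ be the first block with $u_B(0)\ne0$. All earlier blocks of $u$ remain zero, so $u_B$ solves Eq.~(\ref{eq:linear}) with $u_B(0)\in L_B$. Its components in $I\cap B$ cannot all vanish, which proves the claim.

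Let $c$ be a bounded piece of a translate of $L$. By injectivity and the area formula,
\begin{equation}
\int_c|\Phi_n^*d\varphi^I|={\rm vol}\,\pi_I\Phi_n(c)\le({\rm diam}\,\Phi_n(c))^k .
\label{eq:flux}
\end{equation}
By Eq.~(\ref{eq:confine}), this is bounded in $n$. The mean of $\sup_{\Phi_n(c)}|\eta|$ is bounded as well. Thus $\int_c|P^n\eta|\le C$, uniformly for $c$ in a compact set.

On $L$, the forms $P^n\eta$ and $P_{\bm k}^n\eta$ agree. Integrating over the translates of $L$ bounds this component of $P_{\bm k}^n\eta$ in $L^1$. Finally, an open set of $k_B$-planes spans $\Lambda^{k_B}\R^B$. Finitely many choices of $L$ therefore control all components.
\end{proof}

\subsection{The remaining ghost numbers}
\label{sec:remaining}

Let $d_B$ be the exterior derivative in the variables of a block $B$. The diagonal part of the pullback is obtained by replacing each $d\Phi^i$ with $d_{B'}\Phi^i$, where $B'$ is the block of $i$. If $B$ is terminal, then $\Phi^i$ depends on the variables of $B$ only for $i\in B$. Consequently, $d_B$ commutes with the diagonal part of $P$. Each terminal block thus carries a supersymmetry of its own.

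Suppose that $P$ has an eigenvalue $\mu$ with $|\mu|>1$. Among the nonzero components of an eigenform, choose one of maximal weight and call it $\psi$. It is tempered, and $P_{\bm k}\psi=\mu\psi$.

By Lemmas~\ref{lem:blocks} and \ref{lem:regular}, every block in which $k_B$ is irregular is terminal. If $d_B\psi\ne0$ for such a block, replace $\psi$ with $d_B\psi$. This is again a tempered eigenform, and its degree in $B$ is now regular. After finitely many steps, we reach $\psi\neq0$ with $d_B\psi=0$ for all the remaining irregular blocks $B_1,\dots,B_r$, where $r=0$ is allowed.

Irregular degrees are positive, so the Poincar\'e lemma applies in each of these blocks. The radial homotopy in one block preserves temperedness and anticommutes with the derivatives in the other blocks. Applying these homotopies in turn gives
\[
\psi=d_{B_1}\cdots d_{B_r}\eta
\]
with $\eta$ tempered. By Lemma~\ref{lem:regular}, the multi-degree $\bm k'$ of $\eta$ is regular in every block. Now
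\begin{equation}
\mu^n\psi=d_{B_1}\cdots d_{B_r}P_{\bm k'}^n\eta .
\end{equation}
Pair both sides with a compactly supported test form and integrate by parts. The right side is bounded in $n$ by Lemma~\ref{lem:flux}. This forces $\psi=0$, a contradiction.

Hence $\Delta=0$ and $Z_{\rm DS}$ is bounded, as claimed in parts (a) and (b) of Theorem~\ref{thm:main}.

\subsection{Closed solutions in the absence of oscillators}

Suppose that all blocks are chains. By the proof of Lemma~\ref{lem:regular}, the diagonal blocks of $D\Phi_n$ have nonnegative principal minors. The matrix $D\Phi_n$ is block triangular, so all its principal minors are nonnegative. Expanding in these minors gives
\begin{equation}
|\det(1-D\Phi_n)|\le\det(1+D\Phi_n).
\label{eq:dets}
\end{equation}

The random field $x-\Phi_n(x)$ is smooth and has a bounded density at each point. Its zeros are therefore almost surely nondegenerate~\cite{AW}. Let $\delta_\epsilon\ge0$ be a compactly supported approximation of the delta function. A nondegenerate zero contributes one to
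\[
\int\delta_\epsilon(x-\Phi_n(x))\,|\det(1-D\Phi_n(x))|\,dx
\]
for small $\epsilon$. Fatou's lemma and Eqs.~(\ref{eq:dets}) and (\ref{eq:ZDS}) give $Z^\#(n)\le Z_{\rm DS}(n)$. This completes part (a).

\section{Broken supersymmetry}
\label{sec:broken}

\subsection{Programs}

We now treat the variables as registers. A \emph{program} is a finite composition of instructions of two kinds.
\begin{enumerate}
\item $\varphi^i\leftarrow h(\varphi^i)$, with $h$ continuous and nondecreasing. The choice $h=0$ erases the register.
\item $\varphi^i\leftarrow\varphi^i\pm h(\varphi^j)$, where $j\to i$ is an edge of that sign and $h$ is continuous and nondecreasing. On a free edge, any continuous $h$ is allowed.
\end{enumerate}

A \emph{pulse} is the time-one map of a smooth time-dependent vector field that has the sign pattern of $G$ and is bounded with all its derivatives. Compositions of pulses are pulses. Every program is a locally uniform limit of pulses. For the first instruction, approximate $h$ by an increasing diffeomorphism equal to the identity far away, and join it linearly to the identity. For the second, use the vector field $\pm h(\varphi^j)\partial_i$ with $h$ smoothed and made constant far away.

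For a set $S$ of vertices, let $Q_S$ be the cube on which $|\varphi^i|\le1$ for $i\in S$ and $\varphi^i=0$ otherwise.

\begin{lemma}
\label{lem:program}
Let $M\ge1$. If $G$ has a tapped oscillator, there are a set $S$ and a program $\Pi$ such that $\pi_S\Pi:Q_S\to\R^S$ has no zero on the boundary and has degree $\pm M$ at $0$. If $G$ has any oscillator, there are $S$ and $\Pi$ such that this map has at least $M$ nondegenerate interior zeros.
\end{lemma}

\begin{proof}
Put
\[
X(s)=\sin\pi M(s+1),\quad Y(s)=2+2\cos\pi M(s+1).
\]
With $\Lambda=2\pi M$, the functions $X_+(s)=X(s)+\Lambda s$ and $Y_+(s)=Y(s)+\Lambda s$ are nondecreasing.

At the zeros of $X$, the function $Y$ equals $0$ or $4$, and $Y(\pm1)=4$. The map
\begin{equation}
(s,z)\mapsto\bigl(X(s),\,z+Y(s)\bigr)
\label{eq:fold}
\end{equation}
therefore has exactly $M$ zeros in $[-1,1]^2$. They are interior, and $X'=-\pi M$ at each of them, so the degree is $-M$.

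Data can be relayed along a directed path of auxiliary registers by erasing and copying. Such a path acts as a single edge. We flip variables so that all edges in use are positive, apart from the one exception indicated in the first two cases below.

\emph{A cycle of type (i) with a free edge.} Let $\rA\to\rB$ be the free edge and $\rC$ the next vertex. The rest of the cycle relays from $\rC$ to $\rA$. Take $S=\{\rA,\rB\}$, with initial values $(s,z)$, and run
\[
\rB\leftarrow\rB+Y(\rA),\quad \rC\leftarrow\rB,\quad \rB\leftarrow X(\rA),\quad \rA\leftarrow\rC .
\]
The result is the map (\ref{eq:fold}) with its components exchanged. This proves both claims in this case.

In the other cases, an edge leads from the oscillator to an outside register $\rZ$. We assign signs to any free edges, so that a frustrated pair becomes a negative cycle.

\emph{A negative cycle, of length at least two.} Let $\rA$ be the tapped vertex and $\rB$ its successor. The rest of the cycle is a negative relay from $\rB$ to $\rA$. Take $S=\{\rA,\rZ\}$, with initial values $(s,z)$, and run
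\begin{gather*}
\rZ\leftarrow\rZ+Y_+(\rA),\quad \rB\leftarrow\rA,\quad \rA\leftarrow-\rB,\\
\rZ\leftarrow\rZ+\Lambda\rA,\quad \rB\leftarrow\rA,\quad \rA\leftarrow X_+(\rA)-\Lambda\rB .
\end{gather*}
The result is $(X(-s),z+Y(s))$. Since $X(-s)=-X(s)$, the degree is $\pm M$.

\emph{A positive cycle of type (i), or a claw.} In both cases there are three registers with positive links $\rA\to\rB\to\rC\to\rA$ and $\rA\to\rZ$. In a cycle, they are the tapped vertex and its two successors. In a claw, they are the leaves, and the center is the relay. Take $S=\{\rA,\rB,\rZ\}$, with initial values $(s_1,s_2,z)$, and run
\begin{gather*}
\rZ\leftarrow\rZ+Y_+(\rA),\quad \rC\leftarrow\rB,\quad \rB\leftarrow\rA,\quad \rA\leftarrow\rC,\\
\rZ\leftarrow\rZ+\Lambda\rA,\quad \rC\leftarrow\rB,\\
\rB\leftarrow X_+(\rB)+\Lambda\rA,\quad \rA\leftarrow\rA+\rC .
\end{gather*}
With $w=s_1+s_2$, the result is
\[
\bigl(w,\;X(s_1)+\Lambda w,\;z+Y(s_1)+\Lambda w\bigr).
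\]
Its zeros have $s_2=-s_1$ and correspond to those of the map (\ref{eq:fold}). They are interior and their Jacobians have a common sign, so the degree is $\pm M$.

Without a tap, drop $\rZ$ from the last two programs. The $2M-1$ interior zeros of $X$ then give the second claim.
\end{proof}

\subsection{From a degree to an eigenvalue}

We prove part (c). Take $S$ from Lemma~\ref{lem:program}, and put $k=|S|$ and $Q=Q_S$. Choose a pulse $F$ so close to $\Pi$ on $Q$ that $\pi_SF$ also has degree $\pm M$ at $0$.

We precede $F$ by a pulse $D_l$ that nearly collapses the phase space onto $Q$. It acts on each coordinate separately:
\[
D_l^i(x)=\begin{cases}\tanh(lx^i)+\rho_l(x^i),& i\in S,\\ \rho_l(x^i),& i\notin S.\end{cases}
\]
Here $\rho_l$ is odd and $0<\rho_l'\le1$, with $\rho_l'=1/l$ on $[-l,l]$ and $\rho_l'=1$ outside $[-l-1,l+1]$. For any continuous $k$-form $\eta$,
\begin{equation}
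D_l^*\eta\longrightarrow\Bigl(\int_Q\eta\Bigr)\,\delta(x^S)\,dx^S
\label{eq:collapse}
\end{equation}
weakly as $l\to\infty$. Indeed, a component containing $dx^i$ with $i\notin S$ has a factor $\rho_l'\to0$. For the component $dx^S$, the limit follows from the substitution $u^i=D_l^i(x)$, $i\in S$.

Let $R$ be the SEO for $b=0$ over half a period. It has a Gaussian kernel. Consider, on $k$-forms, the operators
\[
P_l=R\,D_l^*F^*R .
\]
Uniformly in $l$, we have $|F(D_l(x))|\le|x|+C$, and the minors of the Jacobian of $F\circ D_l$ have bounded integrals over unit cubes. Each factor $R$ contracts by $e^{-1/2}$. For small $a$, Gaussian integration therefore bounds the weighted kernels (\ref{eq:weighted}) of all the $P_l$ by
\[
Ce^{-a|x|^2/2-a|y|^2}.
\]
These kernels converge pointwise by Eq.~(\ref{eq:collapse}). Hence $P_l$ converges in the Hilbert--Schmidt norm to the rank-one operator
\[
\psi\mapsto\Bigl(\int_QF^*R\psi\Bigr)\,R\bigl(\delta(x^S)dx^S\bigr).
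\]

We have $R^2(\delta(x^S)dx^S)=g(x^S)dx^S$, where $g$ is the centered Gaussian density with variance $\Theta(e^2-1)$ in each coordinate. The eigenvalue of the rank-one operator is thus
\begin{equation}
\mu_*=\int_QF^*\bigl(g\,dx^S\bigr)=\int g(y)\,\deg(\pi_SF,Q,y)\,dy .
\end{equation}
The degree is an integrable function of $y$ and equals $\pm M$ near $y=0$. So $\mu_*\to\pm M$ as $\Theta\to0$.

Fix $\Theta$ so that $|\mu_*|>M-1$. An isolated eigenvalue persists under perturbations of small norm. We can therefore fix $l$ so that $P_l$ has an eigenvalue of modulus greater than $M-1$.

Finally, let $b$ run the vector field of the pulse $F\circ D_l$ during an interval of length $\epsilon$ around $t=1/2$, at speed $1/\epsilon$, and let $b$ vanish for the rest of the period. This is a network on $G$. As $\epsilon\to0$, its solution map over that interval converges almost surely to $F\circ D_l$, locally uniformly together with its derivative. The derivative stays uniformly bounded, and the displacement caused by the noise has Gaussian tails. The same domination argument gives $P\to P_l$ in the Hilbert--Schmidt norm.

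Hence $\Delta>\log(M-1)$ for small $\epsilon$. The integer $M\ge2$ is arbitrary, and rescaling $\varphi$ gives any prescribed $\Theta$. This proves part (c), except for the special form of $b$.

\subsection{Proliferation of closed solutions}
\label{sec:horseshoe}

For the first claim of part (b), we use the degree argument for covering relations~\cite{ZG}. Take $M$ nondegenerate zeros from Lemma~\ref{lem:program}, and disjoint small closed balls in $Q_S$ around them. Let $V_j$ be the product of the $j$th ball with the cube $[-1,1]^{N-|S|}$ in the other variables.

Erase the variables outside $S$ before and after $\Pi$, and multiply the output by a large constant. This gives a program
\[
\Psi(x)=\bigl(\Psi^S(x^S),0\bigr)
\]
such that $\Psi^S$ has degree $\pm1$ on each ball, and $|\Psi^S|_\infty>2$ on the boundary of each ball.

Realize an approximation of $\Psi$ by a short pulse as above, including two dilations that compensate the factors $e^{-1/2}$. For small $\Theta$, the solution map over one period is then within $1/4$ of $\Psi$ on $\bigcup V_j$ with probability at least $3/4$. We use only that it is within $1/2$ of $\Psi$ with probability at least $1/2$.

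With probability at least $2^{-n}$, this holds for each of $n$ consecutive period maps $\Phi^{(0)},\dots,\Phi^{(n-1)}$. Fix any sequence $j_0,\dots,j_{n-1}$. On $\prod_pV_{j_p}$, with $p$ taken modulo $n$, consider the map with components $x_{p+1}-\Phi^{(p)}(x_p)$. Deform it linearly to the map with components
\[
\bigl(-\Psi^S(x_p^S),\;x_{p+1}^{S^c}\bigr).
\]
If $x_p^S$ is on the boundary of its ball, the first part cannot vanish during the deformation, because $2>1+1/2$. If $|x_{p+1}^{S^c}|_\infty=1$, the second part cannot vanish, because $1>1/2$.

The final map has degree $\pm1$. So each of the $M^n$ sequences yields a closed solution, and these solutions are distinct. Thus $Z^\#(n)\ge(M/2)^n$. Rescaling again gives any $\Theta$.

\subsection{Reduction to a uniform force}

It remains to move the time dependence out of the couplings. Let $b$ be one of the fields constructed above. Let $\chi\ge0$ be a smooth cutoff equal to one on $[-1,1]$ and supported in $(-3/2,3/2)$. With $\bm 1=(1,\dots,1)$ and a large integer $m$, define
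\begin{equation}
\beta^i(\varphi)=\sum_{q=0}^{m-1}\chi\Bigl(\frac{\varphi^i}{m}-3q\Bigr)\,b^i\Bigl(\frac qm,\varphi-3qm\bm 1\Bigr).
\end{equation}
The cutoffs depend only on $\varphi^i$ and have disjoint supports. Hence $\beta$ has the sign pattern of $G$, and $\beta$ and its derivatives are bounded uniformly in $m$.

Let $\gamma(t)$ be smooth and periodic, and equal to $3qm$ on the interval $[q/m,(q+1)/m]$ apart from transitions of total duration $1/m$. Put $\alpha=\dot\gamma+\gamma$. In the variable $y=\varphi-\gamma(t)\bm 1$, the network with the field $\beta+\alpha\bm 1$ becomes the network with
\[
b_m(t,y)=\beta(y+\gamma(t)\bm 1).
\]
The two have the same $\Delta$ and $Z^\#$, since their period maps are conjugate by a translation.

Outside the transitions, $b_m(t,y)=b(q/m,y)$ for $|y|_\infty\le m$. By Gronwall's inequality, the solution maps of $b_m$ converge almost surely to those of $b$, locally uniformly together with their derivatives. The estimate of Sec.~\ref{sec:horseshoe} therefore holds for large $m$.

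The bounds (\ref{eq:kernel}) are uniform in $m$. So the kernels converge pointwise, and the SEOs converge in the Hilbert--Schmidt norm. The growing eigenvalue persists as well. This completes the proof of Theorem~\ref{thm:main}.

\section{Higher-dimensional models}
\label{sec:lattice}

Two special cases of Theorem~\ref{thm:main} follow directly from the definitions. The first assumes nothing about signs.

\begin{corollary}
Let all edges be free. Some network on $G$ breaks TS if and only if $G$ has a directed cycle of length at least three, or a pair with an edge leading to a third vertex.
\end{corollary}

The second concerns a scalar field with attractive couplings on an undirected lattice.

\begin{corollary}
\label{cor:lattice}
Let $G$ be a connected undirected graph, with every bond regarded as a pair of positive edges. Some network on $G$ breaks TS if and only if $G$ is not a path, a cycle, or a single claw.
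\end{corollary}

Indeed, any other connected graph contains a claw. Either the claw has a neighbor outside it, or the graph has four vertices and contains a tapped triangle.

One-dimensional lattices are thus protected, whereas a ladder is not. In a large box of $\mathbb Z^d$ with $d\ge2$, one can run independent copies of the same network on disjoint $2\times3$ rectangles. Pressures of independent networks add, so $\Delta$ can be proportional to the volume.

We now turn to the one-dimensional field equation
\begin{equation}
\partial_t\varphi=\partial_r^2\varphi+U(t,r,\varphi)+(2\Theta)^{1/2}\xi(t,r).
\label{eq:spde}
\end{equation}
Here $r$ lies on a circle and $\xi$ is space-time white noise. The function $U$ is smooth, has period one in $t$, and is bounded with all its derivatives. The example of Refs.~\cite{Source,Ov24} is $U=\alpha-\sin\varphi$ with constant $\alpha$. Its sectors of nonzero winding take the same form after a linear function of $r$ is subtracted from $\varphi$.

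\begin{theorem}
\label{thm:sg}
Let $\Theta>0$.
\begin{enumerate}
\item[(a)] Let $U$ be $2\pi$-periodic in $\varphi$, and identify fields that differ by a global shift of $2\pi$. Then the nearest-neighbor discretization of Eq.~(\ref{eq:spde}), with any number of sites, has $\Delta=0$ and bounded $Z_{\rm DS}$.
\item[(b)] In the continuum, let $\psi$ be a $C^1$ form of any finite degree on the Banach space $C(S^1)$. Suppose that $\psi$ and its derivative grow at most polynomially. If $P\psi=\mu\psi$ with $|\mu|>1$, then $\psi=0$.
\end{enumerate}
\end{theorem}

The proof is given in the Appendix. The theorem contradicts the negative ground-state eigenvalue obtained for this model in Ref.~\cite{Source}. That estimate sums positive weights over kink--antikink nucleation events and neglects the fluctuation factors. The theorem shows that the full trace has no such growth, for any $\alpha$, $\Theta$, or length of the chain. Effective theories based on broken TS therefore need a different microscopic example.

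\section{Conclusion}
\label{sec:conclusion}

We have determined, for every interaction graph, whether a periodically driven noisy network on it can have exponentially many closed solutions and whether it can break TS. The first requires an oscillator and the second a tapped oscillator, and both conditions are sufficient. Terminal rings, frustrated pairs, and claws account for the whole difference. In them, some ghost numbers have a sign problem, but TS ties each of these to a neighboring ghost number that has none. A tap removes this protection, and one outgoing edge is enough to make the pressure arbitrarily large.

Two questions remain open. Our prohibitions apply to autonomous networks, but our constructions use a periodic force, and we do not know which graphs break TS when that force is constant. Also, the networks in Theorem~\ref{thm:main}(c) depend on $\Theta$, and we have not shown that their pressure stays positive as $\Theta\to0$.

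\appendix

\section{Example model}

\subsection{The lattice}

Lift the discretized equation to $\R^N$. Its graph is a positive ring, or a chain if $N\le2$. Equation~(\ref{eq:confine}) is replaced by
\begin{equation}
\Phi_t(x)=e^{t\mathcal L}x+\zeta_t+O(t),
\label{eq:confine2}
\end{equation}
where $\mathcal L$ is the lattice Laplacian. The Gaussian vector $\zeta_t$ does not depend on $x$, and its moments grow polynomially in $t$. The bound in Lemma~\ref{lem:flux} therefore becomes polynomial in $n$. This suffices for the argument of Sec.~\ref{sec:remaining}, so there is no tempered eigenform with $|\mu|>1$.

The phase space itself is $S^1\times\R^{N-1}$, and $e^{t\mathcal L}$ strictly contracts the second factor. In that factor, the last two terms of Eq.~(\ref{eq:confine2}) have bounded variance and bounded size, respectively. The reasoning of Sec.~\ref{sec:seo} then applies with a Gaussian weight on $\R^{N-1}$. Thus $P$ is of trace class, and its eigenforms with nonzero eigenvalue lift to tempered forms. This proves part (a).

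\subsection{The continuum}

Let $\zeta_t$ be the solution of the linear stochastic heat equation with zero initial data. It is continuous in $(t,r)$, and the moments of $\|\zeta_t\|_\infty$ grow polynomially. The difference $\varphi-\zeta$ solves a heat equation with a bounded smooth nonlinearity. Hence $\Phi_t$ is a smooth map of $C(S^1)$, its derivatives have deterministic bounds, and Eq.~(\ref{eq:confine2}) holds in the supremum norm with $\mathcal L=\partial_r^2$. In particular, $P$ commutes with $d$.

We use Sturm's theorem in the form due to Matano and Angenent~\cite{Sturm}. Let $u$ be a nonzero solution of $\partial_tu=\partial_r^2u+vu$ on a circle, with $v(t,r)$ bounded. Then, at every $t>0$, the number of zeros of $u$ is at most the number of sign changes of its initial value. This theorem also underlies the Poincar\'e--Bendixson property of the deterministic equation~\cite{FMP}.

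For odd $k$, call a $k$-dimensional space of smooth functions a \emph{Sturm plane} if each of its nonzero elements has at most $k-1$ zeros, counted with multiplicity. The trigonometric polynomials of degree at most $(k-1)/2$ form such a plane. By Rolle's theorem, the condition is open in the $C^k$ topology.

Let $c$ be a bounded piece of a translate of a Sturm plane. The difference of two solutions starting in $c$ satisfies the hypothesis of Sturm's theorem. For $t>0$, evaluation at any $k$ distinct points $r_1,\dots,r_k$ therefore separates these solutions. As in Eq.~(\ref{eq:flux}),
\begin{equation}
\int_c\bigl|\Phi_t^*\bigl(d\varphi(r_1)\wedge\dots\wedge d\varphi(r_k)\bigr)\bigr|\le({\rm diam}\,\Phi_t(c))^k .
\label{eq:sturmflux}
\end{equation}

Let $\eta$ be a continuous $k$-form of polynomial growth. The derivative of the solution map over one period is bounded from $L^1(S^1)$ to $C(S^1)$, with a deterministic bound. The pullback of $\eta$ over the last period is therefore a bounded alternating form on $L^1$ at each point. Such a form has a bounded kernel. Its value on $w_1,\dots,w_k$ is thus at most
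\[
C\|\eta\|\int|\det w_i(r_j)|\,dr_1\cdots dr_k ,
\]
where $\|\eta\|$ is taken at the image point. Combining this with Eq.~(\ref{eq:sturmflux}) at $t=n-1$ and with Eq.~(\ref{eq:confine2}) gives, for some $p$ and all $n\ge2$,
\begin{equation}
\int_c|P^n\eta|\le Cn^p .
\label{eq:poly}
\end{equation}

Suppose first that $\psi$ is a continuous eigenform of odd degree and polynomial growth, with $|\mu|>1$. By Eq.~(\ref{eq:poly}), it vanishes on every Sturm plane at every point. A multilinear form that vanishes on an open set of smooth arguments vanishes on all smooth arguments. These are dense in $C(S^1)$, so $\psi=0$.

Now let $\psi$ have even degree $k$. The previous step, applied to $d\psi$, gives $d\psi=0$. If $k=0$, then $\psi$ is constant, and $\mu\ne1$ forces $\psi=0$. If $k\ge2$, the radial homotopy gives $\psi=d\eta$ with $\eta$ of polynomial growth.

Consider the $k$-tuples of smooth functions in which any $k-1$ members span a Sturm plane. They form an open set. It is nonempty, since it contains $k$ vectors in general position within one $(k-1)$-dimensional Sturm plane. For any parallelepiped $c$ with edges along such a tuple, Stokes' theorem gives
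\[
\mu^n\int_c\psi=\int_{\partial c}P^n\eta .
\]
The right side grows at most polynomially by Eq.~(\ref{eq:poly}), so $\int_c\psi=0$. Shrinking $c$ to a point shows that $\psi$ vanishes on this open set of tuples everywhere. Hence $\psi=0$, which proves part (b).

\end{document}
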